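\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{float}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\runin}[1]{\vspace{0.1in}\textbf{#1}}

\title{Advised Strategies via Weighted Medians:\\ A Short Proof of an $O(\log\log m)$ Welfare Guarantee}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Posted-price mechanisms achieve good welfare for submodular bidders over $m$ items, but playing them optimally is NP-hard. Cai, Thomas and Weinberg~\cite{CTW20} showed that a poly-time $O((\log\log m)^3)$-approximation is still possible in \emph{implementation in advised strategies}, where bidders are only assumed to avoid strategies on which poly-time advice can improve.

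We give a short, self-contained proof of their theorem, which also improves the ratio to $O(\log\log m)$. Each item is priced at the weighted median of $O(\log m)$ candidate prices, and some of its weights are halved according to whether it sells. The welfare analysis is one inequality about these weights, followed by one accounting of revenue and utility. For XOS bidders with a $(c,d)$-approximate demand oracle, the ratio is $O(\frac1c\log\log m+\frac1d)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a combinatorial auction, a designer divides $m$ items among $n$ bidders with private valuations $v_1,\ldots,v_n$. The goal is to maximize the \emph{welfare} $\sum_i v_i(S_i)$, where bidder $i$ receives $S_i$. For submodular valuations, a poly-time algorithm achieves an $e/(e-1)$-approximation~\cite{Von08}. What a truthful mechanism can achieve depends on the resource being measured. With polynomial communication, posted prices give an $O(\log\log m)$-approximation~\cite{RS26}. With polynomial computation, a polynomial loss is unavoidable under standard complexity assumptions~\cite{DV16}. The two statements are consistent because a bidder facing posted prices must answer a \emph{demand query} (find her favorite set), which is NP-hard.

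\runin{Implementation in Advised Strategies.} Cai, Thomas and Weinberg~\cite{CTW20} get around this barrier by relaxing truthfulness. The designer supplies poly-time advice, which either approves a bidder's strategy or replaces it with one that dominates it. The welfare guarantee must then hold for every profile of approved strategies. Their main theorem is a poly-time $O((\log\log m)^3)$-approximation in this sense. Its proof adapts the price-tree mechanism of Assadi and Singla~\cite{AS19} and reworks that mechanism's analysis.

\runin{Welfare via False Answers.} Our proof rests on the following view. Every item has a target price, unknown to the seller, proportional to its contribution to the optimal welfare. If the item sells at or above its target, it brings in revenue. If it goes unsold at or below its target, it is a bargain for its owner in the optimal allocation, and so brings in utility whenever she is invited to buy. Now read ``sold'' as the answer ``the target is higher than this price,'' and ``unsold'' as ``the target is lower.'' The two profitable outcomes are exactly the \emph{false} answers. So the seller does not need to learn the targets, only to force many false answers. Pricing at a weighted median makes a fifth of the answers false over $O(\log\log m)$ rounds, for every candidate target and however the bidders behave. This yields the theorem of~\cite{CTW20} with a better ratio.

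\begin{theorem}\label{thm:main}
For any number of submodular bidders, there is a mechanism that guarantees a poly-time $O(\log\log m)$-approximation in implementation in advised strategies. Its advice uses only value queries.
\end{theorem}

\subsection{Roadmap}
Section~\ref{sec:prelim} recalls the solution concept, and Section~\ref{sec:oracle} gives the approximate demand oracle for submodular valuations. Section~\ref{sec:welfare} presents the mechanism and its advice, and proves Theorem~\ref{thm:main} together with its general form for subclasses of XOS. Section~\ref{sec:variants} notes two variants. The proofs invoke no result of the papers discussed below.

\subsection{Discussion and Related Work}\label{sec:related}

\runin{Posted-Price Mechanisms.} A series of truthful mechanisms using demand queries~\cite{DNS06,Dob07,KV12,Dob16} led to the $O((\log\log m)^3)$-approximation of~\cite{AS19}. From this literature we take supporting prices and the split of welfare into revenue and utility (see also~\cite{FGL15}). From~\cite{CTW20} we take the form of the advice, and the use of one second-price auction both to serve a large bidder and to set the scale of prices. We do not need their price trees, simultaneous auctions, learnable-or-allocatable lemma, or concentration bound.

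\runin{Binary Search on Prices.} The closest work, and the simplest earlier analysis we know, is the truthful $O((\log\log m)^2)$-approximation of Assadi, Kesselheim and Singla~\cite{AKS21}. The outline of our mechanism is theirs: run fixed-price auctions on disjoint random groups of bidders, update each price according to whether the item sold, and carry out one auction at random. Their analysis compares the real execution with one from which a bidder has been removed. It sorts her items into those that end up priced correctly, too high or too low, subdivides the latter two classes by the round of the first error, and treats the last round separately.

We make two changes. First, the coin that invites a bidder is tossed only when her turn comes, and we count only items whose optimal owners are never invited. The analysis then concerns a single execution and treats all fixed-price rounds alike. It also tolerates bidders whose choices depend on the entire history, as advised strategies may. Second, a weighted median replaces binary search, which saves a factor of $\log\log m$.

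\runin{Learning Prices.} Rubinstein and Singla~\cite{RS26} obtained the first truthful $O(\log\log m)$-approximation, for XOS bidders with exact demand queries, alongside results for random arrivals and for samples that we do not address. They too run one online learner per item and use the prices of a random round. Their proof goes through randomly smoothed prices, a calibration condition and a reduction from external regret to swap regret. It uses the fact that an item's sale is monotone in its own price, which can fail for advised bidders. Section~\ref{sec:variants} recovers their offline guarantee from our argument.

\runin{Searching with Lies.} The weighted-median rule is a known tool. It is the Weighted Majority algorithm~\cite{LW94} applied to thresholds, and weight arguments like that of Lemma~\ref{lem:search} are standard in searching with erroneous answers~\cite{RMKWS80,EKS16,DTUW19}. We have not seen this rule used to price items in a combinatorial auction.

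\section{Implementation in Advised Strategies}\label{sec:prelim}

Let $M=[m]$ be the set of items and $\opt$ the optimal welfare. We assume $n,m\ge2$, since otherwise a second-price auction for $M$ is optimal. Valuations are monotone with $v(\emptyset)=0$, and values and bids are nonnegative numbers of polynomial bit length. A valuation is \emph{XOS} if it is a maximum of nonnegative additive functions. Every submodular valuation is XOS~\cite{LLN06}.\footnote{For each set $O$, give item $j$ the weight $v(O\cap[j])-v(O\cap[j-1])$. The resulting additive function equals $v$ at $O$, and is at most $v$ everywhere by submodularity and monotonicity.} For a price vector $\p$, write $\p(S)=\sum_{j\in S}p_j$.

The following definitions are those of~\cite{CTW20}, who note that they are essentially equivalent to the algorithmic implementation of~\cite{BLP09}. A \emph{mechanism} is an extensive-form game, possibly with chance moves and simultaneous moves, that ends with an allocation and payments. It is \emph{poly-time} if it makes polynomially many state updates, each computable in polynomial time. A \emph{strategy} assigns an action to every state where the bidder acts. Her utility is her value minus her payment. Strategy $s'$ \emph{dominates} $s$ if its expected utility is at least as high against every strategy profile of the others, and strictly higher against some profile.

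\begin{definition}[Advice]
\emph{Advice} $A$ maps a valuation $v$, a state $h$ and a tentative action $a$ to an action $A(v,h,a)$. It turns a strategy $s$ into the strategy $A^{v,s}(h):=A(v,h,s(h))$. The advice is \emph{useful} if, for all $v$ and $s$, the strategy $A^{v,s}$ equals or dominates $s$, and applying the advice again leaves $A^{v,s}$ unchanged. A bidder with valuation $v$ \emph{follows advice} if her strategy satisfies $A^{v,s}=s$.
\end{definition}

\begin{definition}[Implementation in Advised Strategies]
A poly-time mechanism guarantees a \emph{poly-time $\alpha$-approximation in implementation in advised strategies} if there is useful poly-time advice such that, for all valuations, the expected welfare is at least $\opt/\alpha$ whenever all bidders follow advice.
\end{definition}

\section{Approximate Demand Oracles}\label{sec:oracle}

The advice is built from the following relaxation of a demand query.

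\begin{definition}[\cite{CTW20}]
For $c,d\in(0,1]$, a \emph{$(c,d)$-approximate demand oracle} maps a valuation $v$ and nonnegative prices $\p$ to a set $S$ such that $v(S)-\p(S)\ge c\,\bigl(v(B)-\p(B)/d\bigr)$ for all $B\subseteq M$.
\end{definition}

For submodular valuations we use the algorithm SimpleGreedy of~\cite{CTW20}, which is based on~\cite{LLN06}. It starts with $S=\emptyset$ and, for $j=1,\ldots,m$, adds $j$ to $S$ if $v(S\cup\{j\})-v(S)\ge2p_j$. In place of their induction we give the usual direct argument for a threshold rule (see also~\cite{NET21}).

\begin{proposition}\label{prop:greedy}
SimpleGreedy is a $(\frac12,\frac12)$-approximate demand oracle for submodular valuations.
\end{proposition}
\begin{proof}
Let $S$ be the output. Summing over the accepted items gives $v(S)\ge2\p(S)$. By submodularity, a rejected item $j$ adds at most $2p_j$ to any superset of $S$, so $v(B)\le v(S\cup B)\le v(S)+2\p(B)$ for every $B$. Hence $v(S)-\p(S)\ge\frac12v(S)\ge\frac12\bigl(v(B)-2\p(B)\bigr)$.
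\end{proof}

\section{Welfare Guarantees with Weighted-Median Prices}\label{sec:welfare}

Throughout this section, $\mathcal V$ is a class of XOS valuations, and $D$ is a poly-time $(c,d)$-approximate demand oracle for $\mathcal V$.

\subsection{The Mechanism}

Let $L=\lceil\log_2(2m)\rceil$ and $K=\lceil5\log_2L\rceil=O(\log\log m)$. The mechanism holds $K+1$ tentative auctions, called \emph{rounds}, and carries out one of them at the end. Each bidder is \emph{called} to act at most once. A state is a possible history of play, so bidders see all earlier actions and all coins tossed so far.

A \emph{weighted median} of a finite weighted set $P$ of prices is a $p\in P$ such that $\{x\in P:x\le p\}$ and $\{x\in P:x\ge p\}$ each carry at least half of the total weight. The smallest $p$ meeting the first condition also meets the second. In the second-price auction below, bids are simultaneous, ties are broken uniformly at random, and a lone bidder pays zero.

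\begin{algorithm}[H]
\caption{WeightedMedianMechanism}\label{alg:mech}
\begin{algorithmic}[1]
\State Call each bidder independently with probability $1/2$. \Comment{Round $0$}
\State Run a second-price auction for $M$ among them. Let $\psi$ be the highest bid ($0$ if none).
\State Let $P=\{d\psi/2,\,d\psi/4,\,\ldots,\,d\psi/2^L\}$. Set $w_j(x)\gets1$ for all $j\in M$ and $x\in P$.
\For{$t=1,\ldots,K$} \Comment{Round $t$}
  \State Set $R\gets M$. For each item $j$, let $p_j$ be a weighted median of $P$ under $w_j$.
  \For{each bidder $i$ not yet called, in order of index}
    \State Toss a fresh coin, and call $i$ with probability $1/(2K)$.
    \State If called, $i$ buys a set $S\subseteq R$ of her choice at price $\p(S)$, and $R\gets R\setminus S$.
  \EndFor
  \State For each sold item $j\notin R$, halve $w_j(x)$ for all $x\le p_j$.
  \State For each unsold item $j\in R$, halve $w_j(x)$ for all $x\ge p_j$.
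\EndFor
\State Select round $0$ with probability $1/2$, and otherwise a uniformly random round in $[K]$.
\State Output the allocation and payments of the selected round.
\end{algorithmic}
\end{algorithm}

The mechanism makes $O(nK)$ state updates, each in polynomial time. We need just one property of its prices.

\begin{lemma}\label{lem:search}
In every execution, for every item $j$ and every $x\in P$, there are at least $K/5$ rounds $t\in[K]$ in which $j$ is either sold at a price at least $x$ or left unsold at a price at most $x$.
\end{lemma}
\begin{proof}
These are exactly the rounds that halve $w_j(x)$. Let $r$ be their number. The total weight $\sum_{y\in P}w_j(y)$ is initially at most $L\le2^{K/5}$, and each round halves at least half of it. Since $(3/4)^5<1/4$, the final weight of $x$ satisfies
\[
2^{-r}\;\le\;L\cdot(3/4)^K\;\le\;2^{K/5}\cdot2^{-2K/5}\;=\;2^{-K/5}.\qedhere
\]
\end{proof}

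\subsection{The Advice}

\begin{lemma}\label{lem:advice}
There is useful poly-time advice such that any bidder $i$ who follows it behaves as follows.
\begin{enumerate}
\item If she is called in round $0$ along with at least one other bidder, she bids $v_i(M)$.
\item If she is called in a later round, with prices $\p$ and remaining items $R$, she buys a set $S$ with
\begin{equation}\label{eq:competitive}
v_i(S)-\p(S)\;\ge\;c\,\bigl(v_i(B)-\p(B)/d\bigr)\qquad\text{for all }B\subseteq R.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
In round $0$, the advice changes the bid to $v_i(M)$, unless $i$ is alone, in which case it does nothing. In a later round, it runs $D$ with prices $\p$ on $R$ and price $v_i(M)+1$ on every other item. The output $T$ has nonnegative utility (compare with the empty set), so $T\subseteq R$ and $T$ satisfies~\eqref{eq:competitive}. The advice replaces the tentative set by $T$ exactly when $T$ has strictly higher utility. This advice is poly-time, a second application changes nothing, and following it implies both stated properties.

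It remains to check dominance. Bidder $i$ acts at most once, so her strategy does not affect the probability of reaching any state where she acts. From such a state, her expected utility is a fixed positive multiple of her expected utility in the current round, and later moves do not affect it. Moreover, every such state is reached with positive probability under some strategies of the others. It therefore suffices that each change made by the advice never lowers her utility in the current round, and sometimes raises it. For a change of set this holds by construction. Changing a bid $b\ne v_i(M)$ to $v_i(M)$ never hurts in a second-price auction. If $k\ge2$ bidders are called and the others all bid $b$, the change strictly raises her expected utility, from $(v_i(M)-b)/k$ to $\max\{v_i(M)-b,0\}$.
\end{proof}

\subsection{Formal Statement and Proof of Main Result}

\begin{theorem}\label{thm:general}
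Let $\mathcal V$ be a class of XOS valuations with a poly-time $(c,d)$-approximate demand oracle. For bidders with valuations in $\mathcal V$, WeightedMedianMechanism guarantees a poly-time $\alpha$-approximation in implementation in advised strategies, where
\[
\alpha\;=\;640\max\left\{\frac Kc,\frac1d\right\}\;=\;O\left(\frac{\log\log m}{c}+\frac1d\right).
\]
\end{theorem}

\begin{proof}
Fix any strategies that follow the advice of Lemma~\ref{lem:advice}, and let $W_t$ be the welfare of round $t$. Fix two bidders with the largest values $v_i(M)$, the \emph{leaders}. With probability $1/4$ both are called in round $0$. We condition on this event, which leaves all other coins unaffected. Then $W_0=\psi=\max_iv_i(M)$.

\runin{Target prices.} Let $(O_1,\ldots,O_n)$ be an optimal allocation of all the items, and say that $i$ \emph{owns} the items of $O_i$. Since $v_i$ is XOS, some additive function below $v_i$ agrees with it at $O_i$. Its coefficients on $O_i$ are \emph{supporting prices} $q_j\ge0$: they satisfy $\q(O_i)=v_i(O_i)$, and $\q(B)\le v_i(B)$ for all $B\subseteq O_i$. In particular, $q_j\le\psi$.

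Let $J$ be the set of items with $q_j\ge\psi/m$ that no leader owns. Then $\q(J)\ge\opt-3\psi$. For $j\in J$, the number $dq_j/2$ lies between the smallest and largest elements of $P$. So we can fix a \emph{target} $x_j\in P$ with
\[
dq_j/4\;\le\;x_j\;\le\;dq_j/2 .
\]
Let $H_t$ be the set of items $j\in J$ sold in round $t$ at a price at least $x_j$. Let $U_t$ be the set of items $j\in J$ left unsold in round $t$ at a price at most $x_j$. Finally, let $Z$ be the set of items in $J$ whose owner is never called. A non-leader is never called with probability $\frac12(1-\frac1{2K})^K\ge\frac14$, so $\E[\q(Z)]\ge\q(J)/4$.

\runin{One round.} Fix $t\in[K]$. The revenue of round $t$ is at least $\frac d4\q(H_t)$.

To bound the utility $u_i$ of bidder $i$ in round $t$, define a set $B_i$ as follows. If $i$ was called in an earlier round, let $B_i=\emptyset$. Otherwise, let $B_i$ consist of the items $j\in J\cap O_i$ that have $p_j\le x_j$ and are still available just before her coin is tossed. Given the history up to that moment, which determines $B_i$, she is called with probability $1/(2K)$. If she is not called, then $u_i=0$. If she is called, then~\eqref{eq:competitive} gives
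\[
u_i\;\ge\;c\,\bigl(v_i(B_i)-\p(B_i)/d\bigr)\;\ge\;c\,\bigl(\q(B_i)-\q(B_i)/2\bigr)\;=\;\tfrac c2\,\q(B_i).
\]
Hence $\E[u_i]\ge\frac c{4K}\E[\q(B_i)]$. An item that ends the round unsold was available throughout it, so $B_i\supseteq U_t\cap Z\cap O_i$ in every execution. Welfare is revenue plus total utility, so with $\mu=\frac14\min\{d,c/K\}$,
\begin{equation}\label{eq:round}
\E[W_t]\;\ge\;\frac d4\,\E[\q(H_t)]+\frac c{4K}\,\E[\q(U_t\cap Z)]\;\ge\;\mu\,\E\bigl[\q\bigl((H_t\cup U_t)\cap Z\bigr)\bigr].
\end{equation}

\runin{All rounds.} By Lemma~\ref{lem:search}, in every execution each item of $Z$ lies in $H_t\cup U_t$ for at least $K/5$ values of $t$. The expected welfare of the selected round is therefore
\[
\frac\psi2+\frac1{2K}\sum_{t=1}^K\E[W_t]
\;\ge\;\frac\psi2+\frac\mu{10}\,\E[\q(Z)]
\;\ge\;\frac\psi2+\frac\mu{40}\,(\opt-3\psi)
\;\ge\;\frac\mu{40}\,\opt .
\]
The first inequality sums~\eqref{eq:round} over $t$, the second uses the bounds on $\E[\q(Z)]$ and $\q(J)$, and the third uses $\mu\le1$. Removing the conditioning costs a factor of at most $4$, which leaves $\mu\cdot\opt/160=\opt/\alpha$.
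\end{proof}

Theorem~\ref{thm:main} follows by taking $c=d=\frac12$ and the oracle of Proposition~\ref{prop:greedy}. Theorem~\ref{thm:general} also implies the general bound $O(\max\{\frac1c,\frac1d\}\cdot(\log\log m)^3)$ of~\cite{CTW20}, under the same hypotheses.

\section{Two Variants}\label{sec:variants}

\runin{Exact Demand Queries.} Set $d=1$ and fix all random choices of the mechanism. Each bidder then takes part in at most one second-price or fixed-price auction, whose terms she cannot influence. Bidding $v_i(M)$ or buying a favorite set is optimal whatever the others do, so the mechanism is universally truthful. Such play has both properties of Lemma~\ref{lem:advice} with $c=d=1$, and the welfare analysis used nothing else about the strategies. We obtain a universally truthful $O(\log\log m)$-approximation for XOS bidders, with at most one value or demand query per bidder. This reproves the offline case of~\cite[Theorem~1.2]{RS26}.

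\runin{Plain Binary Search.} Suppose weights are set to zero instead of being halved. The price rule is then binary search, as in~\cite{AKS21}. Every candidate is eliminated within $K$ rounds, so Lemma~\ref{lem:search} holds with $1$ in place of $K/5$. The rest of the proof is unchanged apart from a loss of $K/5$ in the ratio. For submodular bidders this gives $O((\log\log m)^2)$, which already suffices for the theorem of~\cite{CTW20}.

\end{document}
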